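\documentclass[aps,prd,twocolumn,amsmath,amssymb]{revtex4-1}

\newcommand{\td}{\mathrm{d}}
\newcommand{\te}{\mathrm{e}}
\newcommand{\ti}{\mathrm{i}}
\newcommand{\exv}[1]{\langle #1 \rangle}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Exact-Streaming Quadratures of Arbitrary Order\\
for the Fermi-Dirac Distribution in Graphene}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We construct lattice kinetic schemes for the electronic fluid in
  graphene that stream exactly on a hexagonal lattice and reproduce
  the moments of the ultrarelativistic Fermi-Dirac distribution up to
  any prescribed order $N$, at any doping. The quadrature has positive
  weights and $6(2\lfloor N/3\rfloor+1)$ directions, which we show to
  be the least possible number under sixfold symmetry. We then
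  determine the price of exact streaming: the shortest possible link
  length grows as $N^{\Theta(\log\log N)}$, and no other planar
  lattice avoids this growth. For $N\le 11$ we find the shortest links
  exactly. In particular, fifth order is reached with $108$ momenta
  and links of length $7$. At equal time step, this takes at least
  $5.7$ times fewer sites than any square-lattice quadrature of that
  order. All results are analytical.
\end{abstract}

\maketitle

\section{Introduction}

The charge carriers of clean graphene are massless Dirac
quasiparticles. When collisions among them dominate, they flow as a
two-dimensional relativistic fluid \cite{Muller,Lucas}. Such flows can
be computed with the relativistic lattice Boltzmann method
\cite{Mendoza10,Romatschke}, which replaces momentum space by the
nodes of a quadrature. The quadrature has order $N$ if it integrates
polynomials of degree $2N$, in which case the scheme reproduces the
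equilibrium moments up to rank $N$. Streaming is called exact if each
population lands on a lattice site after one time step, so that
nothing has to be interpolated. For massless particles these two
requirements compete, because all the links must have one common
length $R$.

Oettinger, Mendoza and Herrmann \cite{OMH} met both requirements at
second order for the Fermi-Dirac gas, with $18$ momenta and
nearest-neighbor links on a hexagonal lattice. Third order was reached
on Cartesian grids with longer links \cite{Mendoza13}. Coelho et
al.~\cite{Coelho} argued that a complete account of dissipation needs
fifth order, and obtained it with $72$ momenta by giving up exact
streaming. Gabbana et al.~\cite{Gabbana} tabulated exact-streaming
quadratures on the square lattice up to fifth order, with $R^2=325$
already at fourth order. Bazzanini et al.~\cite{Bazzanini} judged such
links impractical and, following Ambru\c{s} and Blaga \cite{Ambrus},
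turned to off-lattice rules, which are available at every order. To
our knowledge, the published exact-streaming models in two dimensions
stop at $N=5$, those on the hexagonal lattice stop at $N=2$, and the
growth of $R$ with $N$ has not been determined.

The underlying problem is arithmetical. Weighted quadratures with
rational nodes exist by a density and convexity argument \cite{Cui},
which does not control their denominators. Cheng, Hu and Yu
\cite{Cheng} recently used $2$-adic congruences to find the smallest
equal-weight rational rules on the circle of degrees four to seven.
Equidistribution of lattice points is known on typical circles
\cite{ErdosHall,Marmon}, but these carry only a power of $\log R$
points, far fewer than the circles that we need.

In this work we solve the problem at all orders. Let $M=\lfloor
N/3\rfloor$, and let $R_N$ be the shortest link length, in lattice
spacings, of an exact-streaming quadrature of order $N$ with positive
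weights on the hexagonal lattice. We prove the following.
\begin{enumerate}
\item[(i)] For every $N$ and every doping there is such a quadrature
  with the full symmetry of the lattice, $6(2M+1)$ directions and
  $N+1$ energies. For $N\ge3$ its links satisfy $R\le N^{C\log\log
    N}$, where $C$ is an absolute constant.
\item[(ii)] No exact-streaming quadrature of order $N$ on this lattice
  with sixfold symmetric links has fewer directions.
\item[(iii)] The growth in (i) is optimal apart from the constant:
  \begin{equation}\label{eq:main}
    \frac{1}{2\log 2}-o(1)\le\frac{\log R_N}{\log N\,\log\log N}\le C
  \end{equation}
  as $N\to\infty$. A lower bound of the same order holds on every
  planar lattice, even if negative weights are allowed.
\item[(iv)] $R_N^2=49$ for $3\le N\le5$, $R_N^2=637$ for $6\le N\le8$,
  and $R_N^2=1729$ for $9\le N\le11$.
\end{enumerate}
The model of Ref.~\cite{OMH} is the case $N=2$. The hardest part is
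the upper bound in Eq.~\eqref{eq:main}. We build the links as products
of complex integers, chosen one at a time, and show that small factors
suffice by the large-values method of Hal\'asz and Tur\'an
\cite{Halasz}.

Section~\ref{sec:model} sets up the scheme and reduces the quadrature
to a problem on a circle. Section~\ref{sec:minimal} proves (ii) and
(iv), and Sec.~\ref{sec:growth} proves (i) and (iii). We conclude in
Sec.~\ref{sec:concl}. The longer estimates are in the appendices.

\section{Model Description}\label{sec:model}

We set $v_F=k_B=\hbar=1$ and write the momenta as
$p^\alpha=p\,(1,\cos\phi,\sin\phi)$. The distribution function obeys
the Anderson-Witting equation \cite{AW},
\begin{equation}
  p^\alpha\partial_\alpha f=-\frac{p^\alpha U_\alpha}{\tau}(f-f_{eq}),
  \quad
  f_{eq}=\frac{1}{\te^{(p^\alpha U_\alpha-\mu)/T}+1}.
\end{equation}
Here $\tau$ is the relaxation time, $T$ the temperature and $\mu$ the
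chemical potential. The fluid velocity $U^\alpha=\gamma(1,\vec u)$
points along the angle $\phi_u$. Moments are taken with the measure
$\td\Gamma=(\td p/4\pi)(\td\phi/2\pi)$.

\subsection{Moment expansion}

On the light cone, the polynomials of degree at most $N$ in $p^\alpha$
are spanned by $p^l\te^{\ti m\phi}$ with $|m|\le l\le N$. Their
equilibrium moments have a closed form at any doping. Integrating over
$p$, and then using Laplace's integral for the Legendre functions
\cite{WW}, gives
\begin{equation}\label{eq:moments}
  \int\!\td\Gamma f_{eq}\,p^l\te^{\ti m\phi}
  =\frac{T^{l+1}\mathcal F_{l+1}}{4\pi}\,(l-|m|)!\,
  P_l^{|m|}(\gamma)\,\te^{\ti m\phi_u},
\end{equation}
where $\mathcal F_s=-\Li_s(-\te^{\mu/T})$ and
$P_l^m(\gamma)=(\gamma^2-1)^{m/2}\td^mP_l/\td\gamma^m$. Note that
$P_l^m(\gamma)>0$ for $\gamma>1$.

We measure energies in units of a reference temperature, and take the
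weight function $w(p)=1/(\te^{p-\mu_0}+1)$ with any reference doping
$\mu_0$. Let $F_{km}(p)$ be the polynomial of degree $k$ that is
orthonormal for the measure $p^{2|m|}w(p)\,\td p/4\pi$. The functions
$\Psi_{km}=p^{|m|}F_{km}(p)\te^{\ti m\phi}$ are then orthonormal for
$w\,\td\Gamma$. The truncated equilibrium is
\begin{equation}\label{eq:trunc}
  f_{eq}^{(N)}=w\!\!\sum_{k+|m|\le N}\!\!a_{km}\Psi_{km},\quad
  a_{km}=\int\!\td\Gamma f_{eq}\overline{\Psi}_{km}.
\end{equation}
It has the same moments as $f_{eq}$ up to rank $N$. Each $a_{km}$ is a
linear combination of the expressions \eqref{eq:moments}, so no
expansion in $\mu/T$ is needed.

\subsection{Momentum space discretization}\label{sec:disc}

We identify the hexagonal lattice with the ring $\mathbb Z[\zeta]$,
where $\zeta=\te^{\ti\pi/3}$. The site $\beta=a+b\zeta$ has
$|\beta|^2=a^2+ab+b^2$. An exact-streaming quadrature of order $N$
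consists of links $\beta_q\in\mathbb Z[\zeta]$ with $|\beta_q|=R$,
momenta $p_q^\alpha=p_q(1,\beta_q/R)$ with $p_q>0$, and real weights
$\omega_q$, such that
\begin{equation}\label{eq:quad}
  \sum_q\omega_q\,Q(p_q^\alpha)=\int\!\td\Gamma\,w\,Q
\end{equation}
for all polynomials $Q$ of degree at most $2N$.

Rotations by $\pi/3$ divide the sites on the circle $|\beta|=R$ into
classes of six. The classes are labeled by the values of the
multiplicative function
\begin{equation}
  \chi(\beta)=(\beta/|\beta|)^6 .
\end{equation}
We claim that Eq.~\eqref{eq:quad} reduces to finding classes, with
labels $z_i$ and weights $W_i$, such that
\begin{equation}\label{eq:ang}
  \sum_iW_i\,z_i^{\,j}=\delta_{j0},\qquad |j|\le M .
\end{equation}

Suppose first that Eq.~\eqref{eq:quad} holds. Apply it to
$Q=p^{2N}\te^{6\ti j\phi}$, which is a polynomial because $6M\le2N$.
Collecting the terms class by class gives Eq.~\eqref{eq:ang}, with
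$W_i$ proportional to the sum of $\omega_qp_q^{2N}$ over class $i$.

Conversely, given Eq.~\eqref{eq:ang}, assign the weight $W_i/6$ to
each direction in class $i$. The harmonics $\te^{\ti m\phi}$ with
$6\nmid m$ cancel within each class. The angular rule is therefore
exact for $|m|\le6M+5$, and $6M+5\ge2N$. Its product with the
$(N+1)$-point Gauss rule for $w(p)\,\td p/4\pi$ satisfies
Eq.~\eqref{eq:quad}. The Gauss rule has positive nodes and weights
\cite{Davis}, so $\omega_q>0$ if $W_i>0$. The doping enters only
through this radial rule. For $N=2$ and $\mu_0=0$, one class with
$R=1$ gives the $18$ momenta of Ref.~\cite{OMH}.

\subsection{Lattice Boltzmann algorithm}

The time step is $\delta t=R$, and discrete moments are defined by
$\exv{Q}=\sum_q\omega_qf_q\,Q(p_q^\alpha)/w(p_q)$. For $N\ge2$, one
update consists of the following operations.
\begin{enumerate}
\item Find the timelike eigenvector in $\exv{p^\alpha p^\nu}
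  U_\alpha=\epsilon U^\nu$, and set $n=\exv{p^\alpha}U_\alpha$.
\item Solve $n=T^2\mathcal F_2/4\pi$ and $\epsilon=T^3\mathcal
  F_3/2\pi$ for $T$ and $\mu$. Evaluate Eq.~\eqref{eq:trunc} at the
  discrete momenta to obtain $f_{eq,q}$.
\item Collide and stream:
  \begin{equation}\label{eq:lb}
    f_q(t+\delta t,\vec x+\beta_q)=f_q-\frac{\delta t}{\tau}\,
    \frac{p_q^\alpha U_\alpha}{p_q}\,(f_q-f_{eq,q}),
  \end{equation}
  with the right-hand side taken at $(t,\vec x)$.
\end{enumerate}
If $Q$ has degree at most $N$, then $Qf_{eq}^{(N)}/w$ has degree at
most $2N$. By Eq.~\eqref{eq:quad}, the $f_{eq,q}$ therefore have
exactly the moments \eqref{eq:moments}, for all $T$, $\mu$ and
$\vec u$.

A collision changes $\exv{p^0}$ by a multiple of
$U_\alpha(\exv{p^\alpha}-\exv{p^\alpha}_{eq})$, and
$\exv{p^0p^\nu}$ by a multiple of $U_\alpha(\exv{p^\alpha
  p^\nu}-\exv{p^\alpha p^\nu}_{eq})$. Both vanish by steps 1 and 2.
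As long as these two steps can be carried out, the scheme conserves
particle number, energy and momentum exactly.

\section{Minimal Velocity Sets}\label{sec:minimal}

\subsection{Number of directions}\label{sec:dir}

Off the lattice, Eq.~\eqref{eq:ang} is solved by $M+1$ equally spaced
points. On the lattice this Gaussian economy is lost: \emph{every
solution of Eq.~\eqref{eq:ang} uses at least $2M+1$ classes}. The
proof is a $2$-adic argument, similar in spirit to those used for
equal weights in Ref.~\cite{Cheng}.

Suppose that $M\ge1$ and that at most $2M$ classes occur. List their
labels as $z_1,\dots,z_{2M}$, with repetitions if necessary.
Equation~\eqref{eq:ang} is unchanged by dividing all labels by $z_1$,
so we may take $z_i=(\beta_i/\beta_1)^6$. The Laurent polynomial
$z^{-M}\prod_i(z-z_i)$ vanishes at every node, so its constant term is
zero by Eq.~\eqref{eq:ang}. Writing $z-z_i=(z-1)+(1-z_i)$, this says
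\begin{equation}\label{eq:adic}
  \sum_{d=0}^{M}(-1)^{d}\binom{2M-d}{M}\,e_d=0,
\end{equation}
where $e_d$ is the $d$th elementary symmetric function of the numbers
$1-z_i$.

The number $2$ is prime in $\mathbb Z[\zeta]$, and the residue field
has four elements. Let $v$ be the valuation with $v(2)=1$. Since
$2v(\beta_i)=v(R^2)$ for all $i$, the ratio $\beta_i/\beta_1$ has
valuation zero. Its cube is thus $1$ modulo $2$, and its sixth power
is $1$ modulo $4$. Hence $v(e_d)\ge2d$. On the other hand,
\[
  \binom{2M-d}{M}\Big/\binom{2M}{M}=\prod_{r=0}^{d-1}\frac{M-r}{2M-r}
\]
has valuation at least $-d$, because each even factor $2(M-h)$ of the
denominator is matched by the factor $M-h$ of the numerator. The term
$d=0$ in Eq.~\eqref{eq:adic} therefore has strictly smaller valuation
than all the others, and the sum cannot vanish. This contradiction
proves the claim. Sixfold symmetric links fill whole classes, so (ii)
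follows.

The same argument applies to the square lattice $\mathbb Z[\ti]$, with
classes of four, fourth powers, and $M=\lfloor N/2\rfloor$. Indeed, a
number of valuation zero at $1+\ti$ is $1$ modulo $1+\ti$, its square
is $1$ modulo $2$, and its fourth power is $1$ modulo $4$.

\subsection{Shortest links up to order eleven}

If the circle $|\beta|=R$ contains sites, the number of its classes is
$\prod(k_\pi+1)$. The product runs over the primes $\pi\equiv1\pmod3$,
that is $7,13,19,\dots$, and $k_\pi$ is the exponent of $\pi$ in
$R^2$. Having at least $3$, $5$ and $7$ classes thus requires
$R^2\ge7^2$, $R^2\ge7^2\cdot13$ and $R^2\ge7\cdot13\cdot19$,
respectively. These are the lower bounds in (iv).

To attain them, we give equal weights to $z$ and $\bar z$ and use the
variable $x=\re z$. Since $\im\beta^3=\frac{3\sqrt3}{2}ab(a+b)$,
\begin{equation}\label{eq:x}
  x=1-\frac{27\,[ab(a+b)]^2}{2R^6}.
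\end{equation}
Equation~\eqref{eq:ang} now asks that polynomials of degree $M$ in $x$
be averaged as they are for $x=\cos\psi$ with uniform $\psi$. With
$M+1$ nodes, the solution is
\begin{equation}\label{eq:W}
  \widetilde W_i=\int_0^{2\pi}\frac{\td\psi}{2\pi}
  \prod_{j\ne i}\frac{\cos\psi-x_j}{x_i-x_j}.
\end{equation}
In terms of the other nodes, the averaged numerator is $-x_j$ for
$M=1$, $\frac12+x_jx_k$ for $M=2$, and
$-\frac12(x_j+x_k+x_l)-x_jx_kx_l$ for $M=3$. Table~\ref{tab:rules}
lists the results. All weights are positive, which proves (iv).

\begin{table}
\caption{\label{tab:rules} Quadratures with the shortest links. Each
  row stands for the images of $a+b\zeta$ under the symmetries of the
  lattice, which share the weight $\widetilde W$ equally. There are
  $6$ images for $(7,0)$ and $12$ otherwise. The decimals are
  roundings of the rational numbers \eqref{eq:x} and \eqref{eq:W}.}
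\begin{ruledtabular}
\begin{tabular}{ccccc}
$N$ & $R^2$ & $(a,b)$ & $x$ & $\widetilde W$\\ \hline
3--5 & 49 & $(7,0)$ & $1$ & $76751/194400$\\
 & & $(5,3)$ & $-76751/117649$ & $117649/194400$\\ \hline
6--8 & 637 & $(23,4)$ & $0.6777$ & $0.4777$\\
 & & $(21,7)$ & $0.1152$ & $0.1152$\\
 & & $(17,12)$ & $-0.8280$ & $0.4070$\\ \hline
9--11 & 1729 & $(40,3)$ & $0.9305$ & $0.2270$\\
 & & $(37,8)$ & $0.5366$ & $0.2094$\\
 & & $(32,15)$ & $-0.3293$ & $0.3545$\\
 & & $(25,23)$ & $-0.9896$ & $0.2090$
\end{tabular}
\end{ruledtabular}
\end{table}

The first rule has $18$ directions, and so minimizes the link length
and the number of directions at once. With six energies it gives a
fifth-order model with $108$ momenta. The other two rules have $36$
and $48$ directions, one class more than the bound in (ii).

Different lattices can be compared through $\kappa=R^2/\mathcal A$,
where $\mathcal A$ is the area per site. At fixed physical time step,
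the number of sites in a sample is proportional to $\kappa$. On the
square lattice, orders four and five need five classes by
Sec.~\ref{sec:dir}. The primes that count there are $5,13,17,\dots$,
so $\kappa\ge5^2\cdot13=325$, the value used in Ref.~\cite{Gabbana}.
Our rule has $\kappa=98/\sqrt3\approx56.6$, which is $5.7$ times
smaller. At third order the square lattice, with $\kappa=25$, remains
cheaper.

\section{Link Length at Arbitrary Order}\label{sec:growth}

From here on, the constants in $O(\cdot)$ are absolute.

\subsection{Lower bound}

Consider any finite set of momenta, and any discrete equilibria that
reproduce the moments \eqref{eq:moments} of rank $N$ for an open set
of velocities $\vec u$. There must be at least $2N+1$ directions.
Otherwise some nonzero $t(\phi)=\sum_{|m|\le N}t_m\te^{\ti m\phi}$
vanishes in all of them, and the discrete moment of $p^Nt(\phi)$ is
zero. By Eq.~\eqref{eq:moments},
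\[
  \sum_mt_m\,(N-|m|)!\,P_N^{|m|}(\gamma)\,\te^{\ti m\phi_u}=0
\]
for some $\gamma>1$ and an interval of angles $\phi_u$. This forces
every $t_m$ to vanish, a contradiction.

The circle $|\beta|=R$ carries at most $6\,d(R^2)$ sites, where
$d(\cdot)$ is the number of divisors. Wigert's bound \cite{HW} states
that
\begin{equation}\label{eq:wigert}
  \log d(k)\le(\log2+o(1))\frac{\log k}{\log\log k}.
\end{equation}
Together with $2N+1\le6\,d(R^2)$, it gives the lower bound in
Eq.~\eqref{eq:main}. Appendix~\ref{app:any} extends the argument to
every planar lattice, with the result
\begin{equation}\label{eq:any}
  \log\kappa\ge\Big(\frac{1}{6\log2}-o(1)\Big)\log N\,\log\log N .
\end{equation}

\subsection{Positive weights from a product of factors}

Take a finite list of nonzero $\alpha_i\in\mathbb Z[\zeta]$. For each
$i$, independently, pick $\alpha_i^2$, $\alpha_i\bar\alpha_i$ or
$\bar\alpha_i^2$ with probabilities $\frac14$, $\frac12$, $\frac14$,
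and let $\beta$ be the product. All outcomes lie on the circle of
radius
\begin{equation}\label{eq:R}
  R=\prod_i|\alpha_i|^2 .
\end{equation}
Let $\sigma(z)$ be the probability that $\chi(\beta)=z$. Then
$\sigma(1)>0$, and the Fourier coefficients of $\sigma$ are
\begin{equation}\label{eq:phi}
  \varphi_j=\sum_z\sigma(z)z^j
  =\prod_i\frac{1+\re\chi(\alpha_i)^{2j}}{2}\in[0,1].
\end{equation}
Fix an integer $H\ge2M$, and put $\Phi=\sum_{j=1}^H\varphi_j$. We show
that $\Phi\le1/8$ is enough to produce the quadrature.

We look for weights $W(z)=\sigma(z)h(z)$, with $h(z)=\sum_{|k|\le
  M}h_kz^{-k}$. Equation~\eqref{eq:ang} becomes the linear system
\[
  \sum_{|k|\le M}\varphi_{j-k}h_k=\delta_{j0},\qquad|j|\le M .
\]
Its matrix is the identity plus a matrix whose absolute column sums
are at most $2\Phi\le1/4$. By the Neumann series there is a unique
solution, and $\sum_k|h_k-\delta_{k0}|\le1/3$. Uniqueness also shows
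that $h_k=h_{-k}$ is real. Hence $h(z)\ge2/3$ on the unit circle, and
the weights are positive.

It remains to remove the superfluous directions. In the variable
$x=\re z$, the nonnegative solutions on our circle form a polytope
defined by $M+1$ linear equations. We have just found a point of it
with positive weight at $x=1$. Choose a vertex that maximizes this
weight. A vertex has at most $M+1$ nonzero entries. The node $x=1$
accounts for $6$ directions, and each other node for at most $12$. The
resulting rule has the full symmetry of the lattice and at most
$6(2M+1)$ directions. By (ii), it has exactly that many.

\subsection{Choice of the factors}

Let $L=\log H$ and $\ell=\log L$. We now construct a list with
$\Phi\le1/8$ and $\log R=O(L\ell)$, for all $H$ above an absolute
constant $H_0$. Taking $H=\max(2M,H_0)$ then proves (i) and the upper
bound in Eq.~\eqref{eq:main}.

The empty list has $\Phi=H$. Call $\alpha$ \emph{admissible} for the
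current list if appending it multiplies $\Phi$ by at most $3/4$.
Appendix~\ref{app:large} proves two facts, with an absolute constant
$A$ and with
\[
  b_k=4\ell+2L/k^7 .
\]
\begin{enumerate}
\item[(a)] If $k$ is an integer with $1\le k\le2L^{1/7}$, and
  $\log\Phi>b_k$, there is an admissible $\alpha$ with
  $\log|\alpha|^2\le A\ell k^6$.
\item[(b)] There is always an admissible $\alpha$ with
  $\log|\alpha|^2\le2L$.
\end{enumerate}
Using (b) alone would give only $\log R=O(L^2)$. The point of (a) is
that small factors are available as long as $\Phi$ is large.

We proceed in stages $k=2,4,8,\dots,k_*$, where $k_*$ is the first
power of two with $k_*\ge L^{1/7}$. In stage $k$ we append factors
supplied by (a) until $\log\Phi\le b_k$. At the beginning of this
stage $\log\Phi\le b_{k/2}$; for $k=2$ this holds because $L<b_1$.
Since $\log(4/3)>1/4$, the stage takes at most $1+4b_{k/2}$ steps. By
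Eq.~\eqref{eq:R}, it adds to $\log R$ at most
\begin{equation}
  A\ell k^6\,(1+4b_{k/2})=O\big(\ell^2k^6+L\ell/k\big).
\end{equation}
Summing over the powers of two gives
$O(\ell^2L^{6/7}+L\ell)=O(L\ell)$.

After the last stage, $\log\Phi\le4\ell+2$. A further $O(\ell)$
factors supplied by (b) bring $\Phi$ below $1/8$, and add $O(L\ell)$
to $\log R$. This completes the construction.

\section{Conclusions}\label{sec:concl}

Exact streaming on the hexagonal lattice is compatible with the
Fermi-Dirac moments of every order, with positive quadrature weights
and at any doping. Under sixfold symmetry the least number of
directions is exactly $6(2\lfloor N/3\rfloor+1)$. The shortest link
grows as $N^{\Theta(\log\log N)}$, faster than any power of $N$. The
difficulty met in Refs.~\cite{Coelho,Bazzanini} is thus intrinsic to
schemes in which every population moves in a single step, and no
choice of planar lattice removes it.

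For applications, the most useful rule is the one with $R=7$. It
provides the fifth order called for in Ref.~\cite{Coelho} without
interpolation, on a much coarser grid than the square lattice allows.
We have not run simulations. Our results concern the quadrature, the
equilibrium moments and the conservation laws, and they do not
establish stability or positivity of the populations.

Two questions remain open. We have not computed the constant $C$ in
Eq.~\eqref{eq:main}, and do not know whether it can be brought down to
$1/(2\log2)$. We also do not know the least number of directions when
sixfold symmetry is dropped.

\appendix

\section{Existence of admissible factors}\label{app:large}

Let $S_j(Y)=\sum_{0<|\beta|^2\le Y}\chi(\beta)^j$, where $\beta$ runs
over $\mathbb Z[\zeta]$. Appendix~\ref{app:sum} shows that there is an
absolute constant $0<c\le1$ such that, for all integers $k\ge1$,
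\begin{equation}\label{eq:sum}
  S_j(Y)=O\big(Y^{1-c/k^6}\big)\quad\text{if }1\le|j|\le Y^k .
\end{equation}
The number of terms, $S_0(Y)$, is of order $Y$.

We may assume $\Phi>0$. Put $\rho_j=\varphi_j/\Phi$ for $1\le j\le H$,
so that $\sum_j\rho_j=1$ and $0\le\rho_j\le1/\Phi$. By
Eq.~\eqref{eq:phi}, $\alpha$ is admissible exactly when $\re
g(\alpha)\le1/2$, where
\[
  g(\alpha)=\sum_j\rho_j\,\chi(\alpha)^{2j}.
\]
By Eq.~\eqref{eq:sum} with $k=1$, the average of $g$ over
$0<|\alpha|^2\le H^2$ is $O(H^{-2c})$. For large $H$ this proves (b).

For (a) we adapt the argument of Ref.~\cite{Halasz}. Set $A=5/c$ and
\[
  y=A\ell k^6,\quad m=\lceil2L/(ky)\rceil,\quad Y=\te^{my}.
\]
For large $H$ we have $y\le L$ and $m\le L$. Moreover $Y^k\ge
H^2\ge2H$ and $Y^{-c/k^6}=L^{-5m}$.

Let $\mathcal P$ contain one generator of each prime ideal of $\mathbb
Z[\zeta]$ of norm at most $\te^y$. By the prime ideal theorem
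\cite{IK}, $\te^y/|\mathcal P|=O(y)$. Suppose that no element of
$\mathcal P$ is admissible; we must show that $\log\Phi\le b_k$.

Let $D_j$ be the average of $\chi^{2j}$ over $\mathcal P$. Then
$\sum_j\rho_j|D_j|\ge1/2$, and so $\sum_j\rho_j|D_j|^m\ge2^{-m}$ by
convexity. Write $|D_j|^m=\xi_jD_j^m$ with $|\xi_j|=1$. Let $r(\beta)$
count the ordered $m$-tuples from $\mathcal P$ with product $\beta$.
Since $\chi$ is multiplicative,
\begin{equation}\label{eq:large}
  2^{-m}\le|\mathcal P|^{-m}\sum_{0<|\beta|^2\le Y}r(\beta)G(\beta),
\end{equation}
where $G(\beta)=\sum_j\rho_j\xi_j\chi(\beta)^{2j}$.

Unique factorization gives $r(\beta)\le m!$, and hence $\sum
r(\beta)^2\le m^m|\mathcal P|^m$. Expanding the square, and applying
Eq.~\eqref{eq:sum} to the terms with $j\ne j'$, we also find
\begin{align*}
  \sum_{0<|\beta|^2\le Y}|G(\beta)|^2
  &\le\sum_{j,j'}\rho_j\rho_{j'}\,|S_{2(j-j')}(Y)|\\
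  &=O\big(Y(\Phi^{-1}+L^{-5m})\big).
\end{align*}
The Cauchy-Schwarz inequality in Eq.~\eqref{eq:large} now yields
\[
  1\le O(1)\Big(\frac{4m\,\te^y}{|\mathcal P|}\Big)^{m}
  \big(\Phi^{-1}+L^{-5m}\big).
\]
The quantity in the large parentheses is $O(my)=O(L^2)$. For large $H$
we thus have $1\le L^{3m}(\Phi^{-1}+L^{-5m})$, and therefore
$\Phi\le2L^{3m}$. It follows that
\[
  \log\Phi\le\log2+3\ell+\frac{6L}{Ak^7}\le b_k,
\]
which proves (a).

\section{The exponential sum}\label{app:sum}

Estimates like Eq.~\eqref{eq:sum} belong to the theory of Hecke
$L$-functions \cite{Coleman}. We derive the weak form that we need by
the classical method of Vinogradov and Korobov \cite{IK}.

The one external input is Vinogradov's mean value theorem with
explicit constants \cite{Stechkin,Wooley}. Let $I(\mathbf h)$ count
the solutions of
\[
  \sum_{i=1}^s(b_i^r-b_{s+i}^r)=h_r,\qquad1\le r\le K,
\]
in integers $1\le b_i\le B$. If $K\ge2$ and $s=\nu K$ with a positive
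integer $\nu$, then
\begin{equation}\label{eq:vmvt}
  I(\mathbf 0)\le\te^{O(\nu K^2\log K)}B^{2s-K(K+1)/2+\eta},
\end{equation}
where $\eta=\frac12K^2(1-1/K)^\nu$. We take $K=20k$ and $\nu=K^2$.
Then $s=K^3$, $\eta<10^{-3}$, and the prefactor is $\te^{O(K^5)}$.

Put $Z=\sqrt Y$. We may assume that $j>0$ and that $Z$ exceeds a large
absolute constant. If $j\le Z^{1/2}$, compare $S_j$ with the integral
of $\chi^j$ over the disk, which is zero. The gradient of $\chi^j$ is
$O(j/|\beta|)$, so $S_j=O(jZ)=O(Z^{3/2})$, which suffices. From now on
$Z^{1/2}<j\le Z^{2k}$.

Let $B=\lfloor Z^{2/5}\rfloor$. Replace $\beta$ by $\beta+ab$ in the
summand, with $\chi(0)=0$, and average over the integers $1\le a,b\le
B$. This changes $S_j$ by $O(ZB^2)=O(Z^{9/5})$. Discard also the
$O(Z^{1.99})$ points with $|\im\beta|<Z^{0.99}$. Each remaining point
$\beta=\varrho\,\te^{\ti\theta}$ has $Z^{0.99}\le\varrho\le Z$ and
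$|\sin\theta|\ge Z^{-0.01}$.

Since $ab/\varrho\le Z^{-0.19}$, expanding $\im\log(1+ab/\beta)$ to
degree $K$ leaves an error $O(jZ^{-0.19K})=O(1/Z)$ in the phase. With
$e(t)=\te^{2\pi\ti t}$, it is therefore enough to bound
\[
  \Sigma=\sum_{a,b=1}^Be\Big(\sum_{r=1}^Kc_ra^rb^r\Big),\quad
  c_r=\frac{(-1)^r\,3j\sin r\theta}{\pi r\varrho^{\,r}} .
\]

Put $E(\mathbf h)=\sum_ae(\sum_rc_rh_ra^r)$. H\"older's inequality in
$a$ gives
\[
  |\Sigma|^{2s}\le B^{2s-1}\sum_{\mathbf h}I(\mathbf h)|E(\mathbf h)|.
\]
We have $\sum I(\mathbf h)=B^{2s}$ and $I(\mathbf h)\le I(\mathbf 0)$,
and only $|h_r|\le A_r=sB^r$ occur. Applying H\"older's inequality
again, and expanding $|E|^{2s}$, we obtain
\begin{align*}
  |\Sigma|^{4s^2}&\le B^{8s^2-4s}I(\mathbf 0)
  \sum_{|h_r|\le A_r}|E(\mathbf h)|^{2s}\\
  &\le B^{8s^2-4s}I(\mathbf 0)^2\prod_{r=1}^KV_r,
\end{align*}
where $V_r=\sum_{|h'|\le A_r}|\sum_{|h|\le A_r}e(c_rhh')|$. Insert
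Eq.~\eqref{eq:vmvt}, and use $V_r\le9A_r^2$ for all indices but one.
For any choice of that index,
\begin{equation}\label{eq:one}
  (|\Sigma|/B^2)^{4s^2}\le\te^{O(K^5)}B^{2\eta}\,V_r/A_r^2 .
\end{equation}

The inner sum in $V_r$ is at most $\min(3A_r,1/\|c_rh'\|)$, where
$\|\cdot\|$ is the distance to the nearest integer. If
$0<|c_r|\le1/2$, split the range of $h'$ into $O(A_r|c_r|+1)$ blocks
in which the numbers $c_rh'$ are $|c_r|$-separated modulo one. Each
block contributes $O(A_r+|c_r|^{-1}\log(2/|c_r|))$, so
\begin{equation}\label{eq:V}
  \frac{V_r}{A_r^2}=O\Big(\Big[|c_r|+\frac1{A_r}
  +\frac1{A_r^2|c_r|}\Big]\log\frac2{|c_r|}\Big).
\end{equation}

To choose the index, let $r_0$ be the least positive integer with
$j\varrho^{-r_0}\le Z^{-0.1}$. Then $r_0\le3k$. Because
$|\sin\theta|\le|\sin r_0\theta|+|\sin(r_0+1)\theta|$, some
$r\in\{r_0,r_0+1\}$ has $|\sin r\theta|\ge Z^{-0.01}/2$. For this $r$
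we have $|c_r|\le Z^{-0.1}$, and we claim that
\[
  j\varrho^{-r}Z^{0.8r}\ge Z^{0.1}.
\]
If $r_0=1$, the left side is at least $Z^{0.5-0.2r}$, and $r\le2$. If
$r_0\ge2$, then $j\varrho^{1-r_0}>Z^{-0.1}$ by minimality. The left
side is then at least $Z^{-1.1+1.6}$ for $r=r_0$, and at least
$Z^{-2.1+2.4}$ for $r=r_0+1$. This proves the claim.

It follows that $A_r^2|c_r|\ge\te^{-O(K)}Z^{0.09}$. The logarithm in
Eq.~\eqref{eq:V} is $O(K\log Z)$, so
$V_r/A_r^2\le\te^{O(K)}Z^{-0.08}$. The right side of
Eq.~\eqref{eq:one} is thus at most $\te^{O(K^5)}Z^{-0.07}$. Taking the
root of order $4s^2=4K^6$ gives
\[
  |\Sigma|/B^2=O\big(Z^{-0.07/(4K^6)}\big),
\]
with an absolute constant. Summing over $\beta$ proves
Eq.~\eqref{eq:sum}.

\section{Arbitrary planar lattices}\label{app:any}

Suppose that a lattice with area $\mathcal A$ per site has at least
$2N+1\ge5$ vectors of length $R$. Choose two of them, $\vec v_1$ and
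$\vec v_2$, that are not parallel, and let $\psi$ be the angle between
them. The determinant of any two vectors of length $R$ in the lattice
is $\mathcal A$ times an integer of size at most $\kappa=R^2/\mathcal
A$. By Cramer's rule, each such vector equals $(a\vec v_1+b\vec
v_2)/D$, with integers $|a|,|b|\le\kappa$ and a fixed integer $1\le
D\le\kappa$. Its length is $R$ precisely when
\[
  a^2+b^2+2ab\cos\psi=D^2 .
\]

At least one of the vectors has $ab\ne0$. Hence $\cos\psi=r/s$ with
integers $|r|<s\le2\kappa^2$, and the equation becomes
\[
  (sa+rb)^2+(s^2-r^2)b^2=(sD)^2 .
\]
Distinct vectors therefore give distinct algebraic integers
$sa+rb+b\sqrt{r^2-s^2}$, all of norm $(sD)^2\le4\kappa^6$, in one
imaginary quadratic field. Such a field has at most six units, and at
most $d(k)$ ideals of norm $k$. Thus $2N+1\le6\,d(s^2D^2)$, and
Eq.~\eqref{eq:wigert} gives Eq.~\eqref{eq:any}.

\end{document}
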